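\documentclass[twocolumn,amsmath,amssymb,10pt,prl]{revtex4}
\usepackage{hyperref}

\begin{document}
\title{The Resolution Threshold for Probing Loop Quantum Gravity\\ with Large Evaporating Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This letter determines the energy resolution needed to distinguish the evaporation of a large black hole in Loop Quantum Gravity (LQG) from Hawking evaporation, when transition rates follow the entropy. We prove that there is a threshold, set by a Diophantine property of the area spectrum. At finer resolution the areas reveal an equally spaced comb, and one black hole decides the question. At coarser resolution no test succeeds, even with all the quanta emitted while the black hole is large. For an area $a$, in units of $4\pi\gamma\ell_P^2$, it suffices to measure $\Lambda=(\ln a)^2/(4\pi\gamma)$ consecutive quanta with relative error $e^{-\Lambda}$, whereas the level spacing is exponentially small in $\sqrt a$. The projection constraint is included and no periodicity of the entropy is assumed.
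\end{abstract}

\maketitle

\paragraph{Introduction--}
The discrete area spectrum of LQG should leave a trace in black hole radiation. Barrau, Cao, Diaz-Polo, Grain and Cailleteau \cite{source} showed by Monte Carlo simulation that it does so in the Planck regime. They estimated how many black holes must be observed for a given error on the energies. For large black holes they proposed another signature, on the assumption that the periodicity of the entropy seen at small areas persists.

Here we keep their evaporation model, drop that assumption, and ask how good a detector must be to recognize LQG in a black hole of arbitrarily large mass. The answer has two parts. A periodic structure exists at every mass, with a period that shrinks much more slowly than the level spacing. A detector that is well short of resolving this period cannot distinguish the two theories by any other feature of the energies emitted by one large black hole. Both parts are proved analytically.

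\paragraph{Theoretical Framework--}
Areas are measured in units of $4\pi\gamma\ell_P^2$. A puncture of spin $k/2$ on an isolated horizon \cite{abk} carries the area $\alpha_k=\sqrt{k(k+2)}$. A state is an ordered list of punctures whose projections $m$ add up to zero. Each puncture has $g_k=k+1$ allowed projections \cite{gm,source}, or $g_k=2$ if only $m=\pm k/2$ is kept \cite{dl}. We also treat the $SU(2)$ counting at infinite level, where $g_k=k+1$ and one counts singlets \cite{enp}. The area law fixes $s=\pi\gamma$ through
\begin{equation}
p_k=g_ke^{-s\alpha_k},\qquad \sum_{k\ge1}p_k=1 .
\end{equation}

Let $D(y)$ be the degeneracy of the level $y$, and set $\nu=\sum_y e^{-sy}D(y)\delta_y$. Let $\chi_k(\theta)$ be the average of $\cos2m\theta$ over the allowed $m$. The usual integral form of the constraint \cite{agullo} shows that a spin sequence $k_1,\dots,k_N$ contributes to $\nu$ the weight $f\prod_ip_{k_i}$, where
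\begin{equation}\label{f}
f=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,w(\theta)\prod_{i=1}^N\chi_{k_i}(\theta)\in[0,1].
\end{equation}
Here $w=1$ for the projection constraint and $w=2\sin^2\theta$ for $SU(2)$. We put $\beta=1/2$ and $\beta=3/2$ in these two cases. A random walk with steps $\alpha_k>1$, drawn with probabilities $p_k$, visits a unit interval at most once. Hence $\nu$ gives mass at most $1$ to any unit interval.

As in \cite{source}, a transition from area $x$ to area $y<x$ has a probability proportional to a graybody factor $\Gamma(x,y)$ times the exponential of the entropy change. On $0\le y<x$, the LQG and Hawking transition laws are
\begin{equation}\label{K}
\begin{split}
K_Q(x,dy)&\propto\Gamma(x,y)\,e^{-s(x-y)}\,\nu(dy),\\
K_H(x,dy)&\propto\Gamma(x,y)\,e^{-s(x-y)}\,dy .
\end{split}
\end{equation}
Below, $c$ and $C$ are positive constants that may change from line to line. We assume that $\Gamma$ is continuous, vanishes for $y\ge x$, and satisfies for large $x$:
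(i) $0\le\Gamma\le C(1+x-y)^C$ for $y<x$;
(ii) $\Gamma\ge c$ for $1\le x-y\le2$;
(iii) its local Lipschitz constant is at most $x^C$ for $y\ge1$.
These conditions hold for any function of the product $ME\propto\sqrt x(\sqrt x-\sqrt y)$ of mass and emitted energy that vanishes at zero, is positive elsewhere, and has a polynomially bounded derivative.

In suitable units the emitted energy is $E=\sqrt x-\sqrt y$. A detector with relative error $\epsilon$ reports $\hat E=Ee^{\epsilon\xi}$, with an independent standard Gaussian $\xi$ for each quantum. The \emph{record above $a$} is the ordered list of reported energies of all quanta emitted from areas larger than $a$. We compare its laws in total variation distance $d_{TV}$. The two error probabilities of any test add up to at least $1-d_{TV}$.

An equally spaced area spectrum gives lines at all masses \cite{bm}. In LQG the number of spin configurations grows like $e^{\pi\sqrt{2a/3}}$, up to powers of $a$, which suggested that the radiation is effectively continuous \cite{bcr}. The periodicity found at small areas \cite{cdf} reopened the question. Sahlmann \cite{sahlmann} explained it heuristically by a random walk whose steps are close to multiples of one period. That periodicity fades in a Gaussian approximation \cite{bv}. Cao and Barrau \cite{cb} excluded its revival at fixed resolution, without the projection constraint. The simulations were extended to holographic models in \cite{bcnp}, again at small areas. Lines at large mass have been obtained from additional assumptions that restrict transitions to individual punctures \cite{local}. We make no such assumption.

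\paragraph{The Resolution Threshold--}
Let $\|\cdot\|$ be the distance to the nearest integer, and define
\begin{equation}\label{R}
\begin{split}
V(t)&=\sum_{k\ge1}p_k\|t\alpha_k\|^2,\\
R(X)&=\min\{t\ge1:\ V(t)\le1/X\}.
\end{split}
\end{equation}
The nondecreasing function $R$ is a weighted version of the least common denominator of Rudelson and Vershynin \cite{rv}. It turns out to be the required resolving power.

\medskip\noindent\textbf{Theorem.} \emph{Let $L=\ln a$ and $R_\pm=R(aL^{\pm3})$. In each of the three countings, the following hold for large $a$ and $X$.}

\emph{(A) Suppose $\epsilon\le1/(L^3R_+)$. Consider one black hole whose initial area is only known to lie in $[2a,4a]$. There is a test on its first $\lceil\ln(a^2R_+)\rceil+1$ quanta whose error probability is $O(1/L)$ under both hypotheses.}

\emph{(B) Fix $0<u<1$ and suppose $\epsilon\ge R_-^{-u}$. For $\mathcal N$ independent black holes with any given initial areas, the LQG and Hawking laws of the records above $a$ satisfy}
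\begin{equation}\label{B}
d_{TV}\le C_u\sqrt{\mathcal N/a}.
\end{equation}

\emph{(C) $R(X)$ grows faster than every power of $X$, and}
\begin{equation}\label{C}
\ln R(X)\le\frac{\ln^2X}{4s}-c\,\ln^{3/2}X .
\end{equation}

By (A) and (C), $\Lambda=L^2/(4s)$ quanta measured with relative error $e^{-\Lambda}$ always suffice at large $a$. At any fixed $\epsilon$, (B) excludes the broad large-mass peaks proposed in \cite{source}, and shows that at least of order $a$ black holes are needed.

Parts (A) and (B) meet on a logarithmic scale. Indeed, $\psi(L)=\ln\ln R(e^L)$ is nondecreasing, eventually positive, and $O(\ln L)$. With $\sigma=3\ln(2L_0)$,
\[
\int_{L_0}^{2L_0}\![\psi(L+\sigma)-\psi(L-\sigma)]\,dL\le2\sigma\psi(2L_0+\sigma),
\]
which is $O(\ln^2L_0)$. The integrand therefore exceeds $L_0^{-1/2}$ only on a set of measure $o(L_0)$. Thus $\ln R_\pm/\ln R(a)\to1$ along a set of $L$ of density one. Along this set, \emph{for one black hole of initial area in $[2a,4a]$ and $\epsilon=R(a)^{-u}$,}
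\begin{equation}\label{sharp}
d_{TV}\longrightarrow
\begin{cases}0,&0<u<1,\\ 1,&u>1.\end{cases}
\end{equation}
We prove (C), then a counting estimate, then (A) and (B).

\paragraph{Size of the Threshold--}
Put $\ell=\ln X$, $J=\lceil(\ell+2\ln\ell)/s\rceil$ and $Q_k=\lceil J^2e^{s(J-k)/2}\rceil$. Let $\mathcal S=\{2k(k+2):k\ge1\}$. Dirichlet's box principle gives an integer $t$ with
\[
1\le t\le\prod_{k\le J,\ k\notin\mathcal S}Q_k
\]
and $\|t\alpha_k\|\le1/Q_k$ for each $k$ in the product.

The spins in $\mathcal S$ need no separate condition, because
\[
\alpha_{2k(k+2)}=2(k+1)\alpha_k .
\]
By iteration, each $\alpha_{k'}$ with $k'\le J$ is an integer multiple, by at most $J$, of some $\alpha_k$ with $k\le k'$ and $k\notin\mathcal S$. Since $Q_k$ is nonincreasing, $\|t\alpha_k\|\le J/Q_k$ for all $k\le J$. From $p_k\le(k+1)e^{-sk}$ we get $V(t)\le CJe^{-sJ}\le1/X$.

The set $\mathcal S$ has at least $c\sqrt J$ elements below $J/2$. Therefore
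\[
\ln R(X)\le \frac{sJ^2}{4}-cJ^{3/2}+O(J\ln J),
\]
which gives (\ref{C}).

For the lower bound we use Schmidt's theorem \cite{schmidt}: if $1,\omega_1,\dots,\omega_d$ are real algebraic numbers, linearly independent over $\mathbb Q$, and $\zeta>1/d$, then $\max_i\|q\omega_i\|\ge c\,q^{-\zeta}$ for all integers $q\ge1$. For each prime $p$, Pell's equation $(k+1)^2-py^2=1$ gives an $\alpha_k\in\mathbb Z\sqrt p$. Choose such $\alpha_{k_i}$ for $d$ distinct primes other than $3$, and set $\omega_i=\alpha_{k_i}/\alpha_1$. If $q$ is the integer nearest to $R(X)\alpha_1$, then $\|q\omega_i\|\le C_dX^{-1/2}$. Taking $\zeta=2/d$ gives $R(X)\ge c_dX^{d/4}$. As $d$ is arbitrary, (C) follows.

The constant $1/(4s)$ is exact for generic spectra. Add to the $\alpha_k$ independent shifts, uniform in $[0,\lambda]$ with $\lambda>0$ as small as desired, and redefine $s$, $p_k$ and $R$ accordingly. Then, almost surely,
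\begin{equation}\label{generic}
\ln R(X)\sim\frac{\ln^2X}{4s}.
\end{equation}
The upper bound is the box argument with $\mathcal S$ empty. For the lower bound, fix a rational $s'$ and let $\ell$ be an integer. If $s<s'$ and $V(t)\le e^{-\ell}$, then
\[
\|t\alpha_k\|\le Ce^{(s'k-\ell)/2}\quad\text{for all }k\le\ell/s'.
\]
These inequalities survive, with a larger $C$, when $t$ is rounded to a grid of mesh $e^{-\ell}$. For fixed $t\ge1$, the events $\|t\alpha_k\|\le v$ are independent over $k$ and have probability at most $Cv$. The inequalities thus hold together with probability at most $e^{-\ell^2/(4s')+O(\ell)}$. For any $\zeta>0$, the sum of this bound over grid points $t\le e^{(1-\zeta)\ell^2/(4s')}$ and over $\ell$ converges. The Borel--Cantelli lemma and the monotonicity of $R$ give (\ref{generic}) on letting $s'\downarrow s$ and $\zeta\downarrow0$.

\paragraph{Counting Levels in Narrow Windows--}
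We show that there is a decreasing function $\rho$ on $[0,\infty)$ with
\begin{equation}\label{rho}
c\le(1+y)^{\beta}\rho(y)\le C,\quad |\rho'(y)|\le \frac{C}{(1+y)^{\beta+1}},
\end{equation}
such that, for large $x$ and every interval $I\subset[x/2,x]$,
\begin{equation}\label{count}
\Big|\nu(I)-\int_I\rho\,dy\Big|\le\frac{Cx^2}{U},\qquad U=R\Big(\frac{x}{\ln^3x}\Big).
\end{equation}
The link between Diophantine conditions and such remainders is classical in renewal theory (see, {\it e.g.}, \cite{boyer}). Here it must be followed down to the scale $1/U$, with the constraint included.

Let $F(z,\theta)=\sum_kp_ke^{-z\alpha_k}\chi_k(\theta)$, which is holomorphic for ${\rm Re}\,z>-s$. By (\ref{f}), the Laplace transform of $\nu$ for ${\rm Re}\,z>0$ is $\int\frac{d\theta}{2\pi}\,w/(1-F)$. For real $t$,
\begin{equation}\label{gap}
{\rm Re}\,[1-F(it,\theta)]\ge\sum_kp_k(1-|\cos t\alpha_k|)\ge2V(t/\pi).
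\end{equation}
Since $\alpha_2/\alpha_1$ is irrational, $F(it,\theta)=1$ forces $t=0$. Since $\chi_1=\cos\theta$, it then forces $\theta=0$.

Near this point we apply the implicit function theorem. For $|\theta|\le\theta_0$, with $\theta_0$ small, $1-F$ has exactly one zero $z=-\kappa(\theta)$ in a fixed small disk. The zero is simple and real. Moreover $c\theta^2\le\kappa\le C\theta^2$, because $F$ is even in $\theta$ and both $\partial_zF$ and $\partial_\theta^2F$ are negative at the origin. Put $\mu(\theta)=-\partial_zF(-\kappa,\theta)>0$ and
\[
\rho(y)=\int_{-\theta_0}^{\theta_0}\frac{d\theta}{2\pi}\,\frac{w(\theta)}{\mu(\theta)}\,e^{-\kappa(\theta)y},\qquad y\ge0.
\]
Comparison with Gaussian integrals gives (\ref{rho}). The Laplace transform of $\nu-\rho\,dy$ is
\[
\Phi(z)=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,w\left[\frac1{1-F}-\frac{\mathbf 1_{|\theta|\le\theta_0}}{\mu\,(z+\kappa)}\right].
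\]
The pole has been subtracted. By compactness, and the maximum principle on the disk, $\Phi$ is holomorphic and bounded on a fixed rectangle $|{\rm Re}\,z|\le b_0$, $|{\rm Im}\,z|\le\pi$.

For $\pi\le|t|\le\pi U$, the definition of $U$ gives $V(t/\pi)\ge(\ln^3x)/x$. Also $|\partial_zF|\le C$ for ${\rm Re}\,z\ge-s/2$. Take $b=c(\ln^3x)/x$ with $c$ small. Then (\ref{gap}) shows that $\Phi$ is holomorphic, with $|\Phi|\le C/b$, on the rectangle $|{\rm Re}\,z|\le b$, $|{\rm Im}\,z|\le\pi U$. The same bound holds on the whole line ${\rm Re}\,z=b$, where $|F|\le e^{-b}$.

Convolve $\nu-\rho\,dy$ with a Gaussian of standard deviation $h=x/U$. The result has the density
\[
\Delta(y)=\frac1{2\pi i}\int_{{\rm Re}\,z=b}\Phi(z)\,e^{zy+h^2z^2/2}\,dz .
\]
Move the part $|{\rm Im}\,z|\le\pi U$ of the contour to ${\rm Re}\,z=-b$. For $x/4\le y\le2x$ this gives
\[
|\Delta(y)|\le\frac{CU}{b}\big(e^{-by}+e^{by-\pi^2x^2/2}\big)\le e^{-c\ln^3x},
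\]
where we used $\ln U=O(\ln^2x)$.

To remove the smoothing, enlarge or shrink $I$ by $xh$ at each end. By (C), $xh\to0$. The smoothed $\nu$-masses of these two intervals bound $\nu(I)$ from above and below, up to a Gaussian tail $O(e^{-x})$. Each of them differs from $\int_I\rho\,dy$ by at most $Cxh+Cxe^{-c\ln^3x}$. This proves (\ref{count}).

Define an auxiliary law $K_S$ by replacing $\nu$ with $\rho\,dy$ in (\ref{K}). Equations (\ref{rho}) and (\ref{count}), with conditions (i) and (ii), have the following consequences for large $x$. The normalizing integrals of $K_Q$ and $K_S$ lie between $cx^{-\beta}$ and $Cx^{-\beta}$. Under all three laws, the area loss $\delta=x-y$ satisfies
\begin{equation}\label{tails}
\Pr(\delta\ge1)\ge c,\qquad\Pr(\delta\ge v)\le Ce^{-sv/2}.
\end{equation}
Under $K_S$ and $K_H$, its density is at most $Ce^{-s\delta/2}$.

\paragraph{Peaks at Every Mass--}
We next show that for each large $X$ there is a period $\tau$, with $|1/\tau-R(X)|\le1$, such that
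\begin{equation}\label{comb}
K_Q\big(x,\{y:\|y/\tau\|>\eta\}\big)\le\frac{Cx}{\eta^2X}+Ce^{-cx}
\end{equation}
for all large $x$ and all $\eta>0$. Thus, for $1\ll x\ll X$, almost every transition ends close to the comb $\tau\mathbb Z$. The proof makes Sahlmann's random walk picture \cite{sahlmann} rigorous and applies it to a period that depends on the area.

Let $\langle\cdot\rangle$ denote the average with weights $p_k$. Put $t=R(X)$ and write $t\alpha_k\equiv v_k\pmod1$ with $|v_k|\le1/2$. Set
\[
\frac1\tau=t-\frac{\langle v\rangle}{\langle\alpha\rangle},\qquad
v'_k=v_k-\frac{\langle v\rangle}{\langle\alpha\rangle}\,\alpha_k .
\]
Then $\alpha_k/\tau\equiv v'_k\pmod1$, $\langle v'\rangle=0$ and $\langle v'^2\rangle\le C/X$.

Draw $k_1,k_2,\dots$ independently with probabilities $p_k$, and let $Y_N=\sum_{i\le N}\alpha_{k_i}$. Kolmogorov's maximal inequality for the sums of the $v'_{k_i}$ gives
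\begin{equation}\label{kolm}
\Pr\Big(\max_{N\le x}\|Y_N/\tau\|>\eta\Big)\le\frac{Cx}{\eta^2X}.
\end{equation}

It remains to impose the constraint. If $N_1$ punctures have $k=1$, then (\ref{f}) gives
\[
f\le\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,w\,|\cos\theta|^{N_1}\le C(1+N_1)^{-\beta}.
\]
Fix a small $c_1>0$. By Chernoff's bound, outside an event of probability $Ce^{-cx}$, the first $\lfloor c_1x\rfloor$ punctures have total area below $x/2$ and include at least $cx$ with $k=1$. In that case $f\le Cx^{-\beta}$ whenever $Y_N\ge x/2$.

An interval $I\subset[x/2,x]$ of length at most one contains at most one $Y_N$, and its index satisfies $N\le x$. Hence (\ref{kolm}) gives
\[
\nu\{y\in I:\|y/\tau\|>\eta\}\le Cx^{-\beta}\frac{x}{\eta^2X}+Ce^{-cx}.
\]
Multiply by the supremum of $\Gamma e^{-s\delta}$ on $I$, sum over intervals covering $[x/2,x]$, and divide by the normalization, which is at least $cx^{-\beta}$. The range $y<x/2$ is controlled by (\ref{tails}). This proves (\ref{comb}).

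\paragraph{Discrimination with One Black Hole--}
To prove (A), take the period $\tau$ associated with $X=aL^3$, and put $n=\lceil\ln(a^2R_+)\rceil=O(L^2)$. Let $\eta$ be a small constant, fixed below. Discard the first quantum and call $x_0$ the area that it leaves. Let $x_1,\dots,x_n$ be the next areas and $\hat E_1,\dots,\hat E_n$ the reported energies.

The mass is unknown, so we try every tooth of the comb as a starting point. For each integer $q$ with $a\le q\tau\le5a$, define
\[
r_i=\sqrt{q\tau}-\hat E_1-\dots-\hat E_i .
\]
\emph{The test selects LQG if, for some $q$, one has $r_n\ge\sqrt a/2$ and $\|r_i^2/\tau\|\le3\eta$ for all $1\le i\le n$.}

By (\ref{tails}), the mean area loss per step is bounded. Under either hypothesis we therefore have $x_i\ge3a/2$ and $|\epsilon\xi_i|\le1$ for all $i$, except with probability $O(L^2/a)$. We discard this exceptional event.

Under LQG, (\ref{comb}) gives $\|x_i/\tau\|\le\eta$ for all $0\le i\le n$, except with probability $O(n/L^3)=O(1/L)$. The accumulated error
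\[
W=5\sqrt a\,\sum_{i\le n}|\hat E_i-E_i|
\]
has mean at most $Cn\epsilon\le C\tau/L$, because $\sqrt a\,E_i\le x_{i-1}-x_i$. So $W\le\eta\tau$ except with probability $O(1/L)$. Now take for $q$ the integer nearest to $x_0/\tau$. Then $r_n\ge\sqrt a/2$, and
\[
\begin{split}
|r_i^2-x_i|&\le|r_i-\sqrt{x_i}|\,(\sqrt{q\tau}+\sqrt{x_0})\\
&\le|q\tau-x_0|+W\le2\eta\tau .
\end{split}
\]
The test therefore selects LQG.

Under the Hawking law, fix $q$ and condition on the past and on $\xi_i$. Then
\[
\frac{d(r_i^2)}{dx_i}=e^{\epsilon\xi_i}\frac{r_i}{\sqrt{x_i}}
\]
lies between two positive constants on the interval where $r_i\ge\sqrt a/2$ and $3a/2\le x_i<x_{i-1}$. Since $\tau\le1$, the condition $\|r_i^2/\tau\|\le3\eta$ selects a length at most $C\eta$ in each unit subinterval. The density bound for $K_H$ shows that step $i$ is passed with conditional probability at most $C_0\eta$. Choose $\eta=1/(eC_0)$. All $n$ steps are then passed with probability at most $e^{-n}$. There are at most $CaR_+$ values of $q$, and $CaR_+e^{-n}\le C/a$. This proves (A).

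\paragraph{No Signature at Coarser Resolution--}
To prove (B), we compare both theories with the cascade generated by $K_S$. By (\ref{tails}), each cascade visits any unit interval above $a$ a bounded number of times on average. An error $Cx^{-j}$ per step, with $j>1$, therefore adds up to at most $Ca^{1-j}$, whatever the initial area.

First compare $K_S$ with $K_H$. Their ratio is proportional to $\varphi=\rho(y)/\rho(x)$. By (\ref{rho}) and $1+x\le(1+y)(1+\delta)$,
\[
0\le\varphi-1\le C(1+\delta)^{\beta+2}/x .
\]
The relative entropy of one step is at most its $\chi^2$ divergence, which is
\[
\frac{{\rm Var}_H\,\varphi}{(\mathbb E_H\varphi)^2}\le\mathbb E_H(\varphi-1)^2\le\frac C{x^2}.
\]
By the chain rule, the relative entropy of $\mathcal N$ cascades stopped at $a$ is at most $C\mathcal N/a$. Measurement cannot increase it. Pinsker's inequality bounds the distance between the records by $C\sqrt{\mathcal N/a}$.

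Next compare $K_Q$ with $K_S$. Start at $x>a$, make one step with either law, and use $K_S$ afterwards. We claim that the two records are within $Cx^{-3}$ in total variation.

Integrate (\ref{count}) by parts against $\Gamma e^{-s\delta}$, using condition (iii). The distribution functions of $K_Q(x,\cdot)$ and $K_S(x,\cdot)$ then differ by at most $x^C/U$. Draw their endpoints $y$ and $y'$ at the same random quantile. The mean of $|y-y'|$ is the integral of the absolute difference of the distribution functions, so it too is at most $x^C/U$. By Markov's inequality and the density bound for $K_S$, there is a $d=x^C/U$ such that, except with probability $Cx^{-3}$,
\[
|y-y'|\le d,\qquad x/2\le y'\le x-x^{-3},
\]
and $y,y'$ lie on the same side of $a$. The last condition fails with probability equal to the absolute difference of the distribution functions at $a$.

If both endpoints exceed $a$, we couple the next step as well. By (iii), the laws $K_S(y,\cdot)$ and $K_S(y',\cdot)$ are within $x^Cd+Ce^{-cx}$ in total variation. Except with a further probability $Cx^{-3}$, both cascades can thus be made to land on the same point of $[x/4,y'-x^{-3}]$. From there we let them coincide.

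The two lists of true energies now have the same length. They differ in at most two entries, by relative amounts at most $Cx^3d$. Two Gaussians of width $\epsilon$ whose means differ by $v$ are within $|v|/\epsilon$ in total variation. The distance between the records is therefore at most
\[
Cx^{-3}+\frac{x^C}{U\epsilon}.
\]
Since $x>a$, we have $U\ge R_-$ and hence $\epsilon\ge U^{-u}$. By (C), the second term is smaller than every power of $x$. This proves the claim.

Finally, replace $K_S$ by $K_Q$ one step at a time, starting from the first step. The LQG cascade ends after finitely many steps. The triangle inequality bounds the total change by the LQG expectation of $\sum Cx^{-3}$, taken over the visited areas $x>a$. This is at most $Ca^{-2}$ for each black hole. Altogether,
\[
d_{TV}\le C\mathcal N/a^2+C\sqrt{\mathcal N/a}.
\]
This gives (\ref{B}) for $\mathcal N\le a$. For larger $\mathcal N$, (\ref{B}) is trivial.

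\paragraph{Conclusion--}
The discrimination found in \cite{source} for Planck-size black holes extends to arbitrarily large ones, with no hypothesis on the entropy. The signature is a Bekenstein--Mukhanov comb whose period depends on the mass. By (\ref{sharp}), searching for this comb is optimal, on a logarithmic scale, in the resolution it requires. For $M=10^{15}$~g and $\gamma\approx0.274$, the exponent $\Lambda$ is about $2.5\times10^3$. The exponent $\pi\sqrt{2a/3}$ suggested by the level spacing is about $4.5\times10^{20}$.

This resolution is still far beyond any instrument, so (A) is a statement of principle. It also requires consecutive quanta to be detected and treats levels as infinitely sharp, as in \cite{source}. The practical message is (B): in this model, a detector of fixed resolution needs either the late stages of evaporation or a number of black holes at least proportional to the area. Our estimates are asymptotic, and their constants are not explicit. The threshold (\ref{sharp}) and the bound (\ref{C}) hold for the exact LQG spectrum. Whether that spectrum also obeys the generic law (\ref{generic}) remains open.

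\begin{thebibliography}{99}
\bibitem{source} A. Barrau, X. Cao, J. Diaz-Polo, J. Grain and T. Cailleteau, \emph{Probing Loop Quantum Gravity with Evaporating Black Holes}, arXiv:1109.4239.
\bibitem{abk} A. Ashtekar, J. Baez and K. Krasnov, Adv. Theor. Math. Phys. {\bf 4}, 1 (2000).
\bibitem{gm} A. Ghosh and P. Mitra, Phys. Lett. B {\bf 616}, 114 (2005).
\bibitem{dl} M. Domagala and J. Lewandowski, Class. Quantum Grav. {\bf 21}, 5233 (2004); K. A. Meissner, {\it ibid.} {\bf 21}, 5245 (2004).
\bibitem{enp} J. Engle, K. Noui and A. Perez, Phys. Rev. Lett. {\bf 105}, 031302 (2010).
\bibitem{agullo} I. Agullo, J. F. Barbero G., E. F. Borja, J. Diaz-Polo and E. J. S. Villase\~nor, arXiv:1101.3660.
\bibitem{bm} J. D. Bekenstein and V. F. Mukhanov, Phys. Lett. B {\bf 360}, 7 (1995).
\bibitem{bcr} M. Barreira, M. Carfora and C. Rovelli, Gen. Rel. Grav. {\bf 28}, 1293 (1996); J. F. Barbero G., J. Margalef-Bentabol and E. J. S. Villase\~nor, arXiv:1712.06918.
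\bibitem{cdf} A. Corichi, J. Diaz-Polo and E. Fernandez-Borja, Phys. Rev. Lett. {\bf 98}, 181301 (2007); J. Diaz-Polo and E. Fernandez-Borja, arXiv:0706.1979.
\bibitem{sahlmann} H. Sahlmann, Phys. Rev. D {\bf 76}, 104050 (2007), arXiv:0709.2433.
\bibitem{bv} J. F. Barbero G. and E. J. S. Villase\~nor, arXiv:1101.3662.
\bibitem{cb} X. Cao and A. Barrau, arXiv:1111.1975.
\bibitem{bcnp} A. Barrau, X. Cao, K. Noui and A. Perez, arXiv:1504.05352.
\bibitem{local} K. Krasnov, Class. Quantum Grav. {\bf 16}, 563 (1999); M. H. Ansari, Nucl. Phys. B {\bf 783}, 179 (2007); A. Barrau, arXiv:1605.06613.
\bibitem{rv} M. Rudelson and R. Vershynin, arXiv:math/0703503.
\bibitem{schmidt} W. M. Schmidt, Acta Math. {\bf 125}, 189 (1970).
\bibitem{boyer} J.-B. Boyer, arXiv:1506.07625, and references therein.
\end{thebibliography}

\end{document}
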